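\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,euscript}

\renewcommand{\aa}{\mathbb{A}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cO}{\EuScript{O}}
\newcommand{\cI}{\EuScript{I}}
\newcommand{\cE}{\EuScript{E}}
\newcommand{\cQ}{\EuScript{Q}}
\newcommand{\cF}{\EuScript{F}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\trop}{Trop}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\blow}{Bl}
\DeclareMathOperator{\init}{in}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}

\begin{document}

\title{A Short Proof of the Spherical Tropical Compactification Theorem}
\author{Claude}
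\date{Autonomous unpublished manuscript}

\begin{abstract}
Tevelev and Vogiannou proved that every subvariety of a spherical homogeneous space has a tropical compactification in a toroidal variety, and that the colored fan of any tropical compactification is supported on the tropicalization. We give a short proof, valid in all characteristics. Flatness comes from a map to a Grassmannian and the Hilbert basis theorem. The same construction, applied to the colors, makes the ambient variety toroidal. No Hilbert or Quot scheme is used, and no fan is completed or subdivided.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

We work over an algebraically closed field $k$ of any characteristic and put
$$
R=k[[t]],\qquad K=k((t)),\qquad \overline K=\bigcup_{n}k((t^{1/n})).
$$
The tropicalization of a subvariety $Y$ of a torus $T$ records the orders in $t$ of the coordinates of the points of $Y(\overline K)$. Tevelev \cite{Te} showed that $Y$ has a complete closure $\overline Y$ in some toric variety $X$ for which $T\times\overline Y\to X$ is faithfully flat, and that the fan of every such $X$ is supported on the tropicalization.

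Now let $G$ be a connected reductive group and $U=G/H$ a spherical homogeneous space, so that a Borel subgroup $B\subset G$ has a dense orbit in $U$. Following Luna and Vust \cite{LV}, one describes the normal equivariant embeddings of $U$ by colored fans, and attaches to every $\gamma\in U(\overline K)$ a $G$-invariant valuation $v_\gamma$ of $k(U)$. Both notions are recalled in \S\ref{spherical}. For a closed subvariety $Y\subseteq U$, set
$$
\trop Y=\{v_\gamma:\gamma\in Y(\overline K)\}.
$$

\begin{defn}[\cite{Te,TV}]
Let $X$ be a $G$-variety with dense open orbit $U$. We say that the closure $\overline Y$ of $Y$ in $X$ is a \emph{tropical compactification} if it is complete and the multiplication map
$$
G\times\overline Y\to X,\qquad (g,y)\mapsto gy,
$$
is flat and surjective.
\end{defn}

Our purpose is to give a simpler proof of the main theorem of \cite{TV}.

\begin{thm}[Tevelev--Vogiannou]\label{main}
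Let $U$ be a spherical homogeneous space and $Y\subseteq U$ a closed subvariety.
\begin{enumerate}
\item There is a toroidal spherical embedding of $U$ in which the closure of $Y$ is a tropical compactification.
\item Let $X$ be any spherical embedding of $U$ in which the closure of $Y$ is a tropical compactification. Then its colored fan $\cF$ satisfies $\supp\cF=\trop Y$.
\end{enumerate}
\end{thm}

The proof below applies unchanged to any non-empty closed subscheme $Y$, with closures taken scheme-theoretically.

In \cite{TV}, part (i) is derived from an equivariant flattening theorem for coherent sheaves. That route uses the Quot scheme and a group action on it, pure transforms, an equivariant compactification of $G$, and the extension of equivariant sheaves. Colors are removed afterwards by modifying the fan. Part (ii) is obtained by determining which orbits of a toroidal variety meet $\overline Y$, and then completing and refining fans. Since then, very general functorial flattening theorems have been proved by McQuillan \cite{Mc} and Rydh \cite{Ry}, and Kaveh and Manon \cite{KM} have described $\trop Y$ by initial ideals in characteristic zero. We use none of these results.

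Our argument has three steps. For $u\in U$, consider the equations of degree at most $d$ of the set of matrices $\{g\in G:g^{-1}u\in Y\}$. They define an equivariant map from $U$ to a Grassmannian. We show in \S\ref{general} that, for a suitable $d$, the multiplication map is flat over every embedding to which this map extends. Next, we impose the same condition for each color. A divisor with flat multiplication map cannot contain an orbit, so the embedding is automatically toroidal. Finally, (ii) is checked one valuation at a time, using that $v_\gamma$ is centered on the orbit of the limit of $\gamma$. The last two steps occupy \S\ref{spherical}, and \S\ref{example} illustrates the construction. Apart from textbook results, we quote only the definition of $v_\gamma$ and Fact~\ref{lv}, a basic statement of Luna--Vust theory in which $Y$ does not appear.

Several ideas are borrowed. Taking the closure of a family of translates in a parameter space is the method of \cite{Te}, where it generalizes Kapranov's visible contours and the parameter space is a Hilbert scheme; see also \cite[\S12]{G}. Lemma~\ref{bound} is known. It follows from Maclagan's finiteness theorem \cite[Cor.~2.2]{Ma}, which Haiman and Sturmfels \cite{HS} used to construct Hilbert schemes inside products of Grassmannians. The point of Proposition~\ref{flatten} is that, when the base is a variety, this lemma gives flatness directly, with no functor to represent. For the colors, our construction is close to Knop's construction of a complete toroidal embedding \cite[\S5]{K}. The base change of the multiplication map in the proof of (ii) comes from \cite{Te,TV}.

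\section{Flat Closures in General Homogeneous Spaces}\label{general}

Varieties are integral and separated, and closures are scheme-theoretic. A \emph{subbundle} of a vector bundle is a coherent subsheaf with locally free quotient.

Let $W$ be a separated scheme of finite type over $k$. A point $\gamma\in W(K)$ \emph{has limit} $x\in W(k)$ if it extends to a morphism $\spec R\to W$ that takes the closed point to $x$. We will use \emph{curve selection}: if $W_0\subseteq W$ is open and dense, then every $x\in W(k)$ is the limit of some $\gamma\in W_0(K)$. For $x\in W_0$ take $\gamma$ constant. Otherwise take an integral curve through $x$ that meets $W_0$, normalize it, and complete at a point over~$x$.

\subsection{Flattening by a Grassmannian}

\begin{lem}\label{bound}
Let $S=k[z_0,\dots,z_n]$ and let $h:\zz_{\ge0}\to\zz_{\ge0}$ be a function. There is an integer $d\ge 0$ such that every homogeneous ideal $J\subseteq S$ with $\dim J_e=h(e)$ for all $e$ is generated in degrees at most $d$.
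\end{lem}

\begin{proof}
Fix a monomial order. The initial ideal $\init(J)$ has the same Hilbert function as $J$, and elements of $J$ whose initial terms generate $\init(J)$ generate $J$ \cite[Ch.~15]{E}. So it suffices to show that only finitely many monomial ideals have Hilbert function~$h$.

Suppose there are infinitely many. As each degree contains finitely many monomials, we can choose successively infinite sets $N_0\supseteq N_1\supseteq\cdots$ of such ideals so that all members of $N_e$ have the same component $M_e$ in degree $e$. Then $M=\bigoplus M_e$ is an ideal with Hilbert function $h$. By the Hilbert basis theorem it is generated in degrees at most $c$, for some $c$. Every member of $N_c$ contains $M$ and has the same Hilbert function, hence equals $M$. But $N_c$ is infinite.
\end{proof}

Let $A_e\subset k[\aa^n]$ be the space of polynomials of degree at most $e$. Homogenization identifies the graded ring $\bigoplus_{e\ge0} A_e$ with $S$. Given a variety $U$ and a closed subscheme $Z\subseteq\aa^n\times U$, let
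$$
\cI_e\subseteq A_e\otimes\cO_U
$$
be the coherent subsheaf of sections that lie in the ideal of $Z$.

\begin{prop}\label{flatten}
Suppose that every $\cI_e$ is a subbundle, of rank $h(e)$, and choose $d$ for this function $h$ as in Lemma~\ref{bound}. Let $X$ be a variety containing $U$ as a dense open subset. If the morphism $\phi:U\to\Gr(h(d),A_d)$ given by $\cI_d$ extends to $X$, then the closure $\overline Z\subseteq\aa^n\times X$ is flat over $X$.
\end{prop}

\begin{proof}
By assumption $\cI_d$ extends to a subbundle $\cE\subseteq A_d\otimes\cO_X$. For $e\ge d$, multiplication of polynomials gives a map of vector bundles
$$
m_e:A_{e-d}\otimes\cE\to A_e\otimes\cO_X.
$$
We claim that $m_e$ has rank $h(e)$ at every $x\in X(k)$.

Choose $\gamma\in U(K)$ with limit $x$, and let $\theta\in X(R)$ be its extension. For each $i\ge0$, the module
$$
L_i=\gamma^*\cI_i\cap(A_i\otimes R)\ \subseteq\ A_i\otimes K
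$$
is a direct summand of $A_i\otimes R$ of rank $h(i)$, because the quotient is torsion-free. Its reduction modulo $t$ is thus a subspace $J_i\subseteq A_i$ of dimension $h(i)$. From $A_1\cI_i\subseteq\cI_{i+1}$ we get $A_1J_i\subseteq J_{i+1}$. So $\bigoplus J_i$ is a homogeneous ideal of $S$ with Hilbert function $h$, and Lemma~\ref{bound} gives $J_e=A_{e-d}J_d$. Moreover $\theta^*\cE=L_d$, since both are direct summands with the same span over $K$. Hence $J_d$ is the fiber of $\cE$ at $x$, and the image of $m_e$ at $x$ is $J_e$. This proves the claim.

Since $X$ is reduced and $m_e$ has constant rank, its cokernel $\cQ_e$ is locally free. Over $U$, the image of $m_e$ is a subbundle of rank $h(e)$ contained in $\cI_e$, so it equals $\cI_e$. A local section of $A_e\otimes\cO_X$ therefore lies in the ideal of $\overline Z$ if and only if its class in $\cQ_e$ vanishes over $U$. As $\cQ_e$ is torsion-free, this means that the class is zero. Thus $\cQ_e$ is the image of $A_e\otimes\cO_X$ in $p_*\cO_{\overline Z}$, where $p:\overline Z\to X$ is the projection. It follows that $p_*\cO_{\overline Z}$ is an increasing union of locally free sheaves, hence flat. Since $p$ is affine, $p$ is flat.
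\end{proof}

\subsection{Flat Multiplication Maps}

Here $G$ may be any connected linear algebraic group and $U=G/H$ any homogeneous space. An \emph{embedding} of $U$ is a $G$-variety containing $U$ as a dense open orbit.

\begin{thm}\label{flatmult}
Given closed subschemes $Y_1,\dots,Y_r\subseteq U$, there is a normal projective embedding $X$ of $U$ for which all the multiplication maps $G\times\overline{Y}_i\to X$ are flat.
\end{thm}

\begin{proof}
Realize $G$ as a closed subgroup of some $\mathrm{SL}_N$. Then $G$ is closed in the space $\aa^n$ of $N\times N$ matrices, on which it acts linearly by left multiplication. For any embedding $X$, the map
$$
\sigma:G\times X\to\aa^n\times X,\qquad (g,x)\mapsto(g,gx),
$$
is a closed immersion, being an automorphism of $G\times X$ followed by the inclusion. Let $Y$ be one of the $Y_i$ and put $Z=\sigma(G\times Y)\subseteq\aa^n\times U$. Then $\sigma$ identifies $G\times\overline Y$ with $\overline Z$, and the multiplication map with the projection $\overline Z\to X$.

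The diagonal action of $G$ on $\aa^n\times U$ preserves $Z$ and the degree of polynomials. Hence it preserves each $\cI_e$. The locus where $(A_e\otimes\cO_U)/\cI_e$ is locally free is therefore $G$-stable. It is open and contains the generic point, so it is all of $U$. Proposition~\ref{flatten} now provides a morphism $\phi$ from $U$ to a Grassmannian such that $G\times\overline Y\to X$ is flat whenever $\phi$ extends to $X$. This morphism is equivariant because $\cI_d$ is $G$-stable.

Let $\phi_i:U\to\Gr_i$ be the morphism obtained from $Y_i$. By Chevalley's theorem \cite[\S\S5--6]{B}, there is an equivariant locally closed immersion $\iota$ of $U$ into the projective space $\pp$ of a representation of $G$. Take for $X$ the normalization of the closure of the image of the immersion
$$
(\iota,\phi_1,\dots,\phi_r):U\to\pp\times\Gr_1\times\dots\times\Gr_r.
$$
The action of $G$ lifts to $X$, and normalization does not change the smooth open subset $U$. So $X$ is a normal projective embedding to which every $\phi_i$ extends.
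\end{proof}

\section{Tropical Compactifications in Spherical Varieties}\label{spherical}

\subsection{Background on Spherical Embeddings}

From now on $G$ is connected reductive and $U$ is spherical. A \emph{spherical embedding} is a normal embedding of $U$. The \emph{colors} are the $B$-stable prime divisors of $U$. They are finite in number, since they lie in the complement of the dense $B$-orbit. A spherical embedding is \emph{toroidal} if no $G$-orbit is contained in the closure of a color; in other words, its fan has no colors.

Let $\cV$ be the set of $G$-invariant valuations $k(U)^\times\to\qq$ that are trivial on $k^\times$. Restriction to $B$-eigenfunctions identifies $\cV$ with a cone in a finite-dimensional $\qq$-vector space. The colored fan $\cF$ of a spherical embedding $X$ consists of cones in this space, each marked with a set of colors, and $\supp\cF$ is the set of $v\in\cV$ that lie in one of these cones. A valuation is \emph{centered} at a scheme point $\xi\in X$ if its valuation ring dominates $\cO_{X,\xi}$. We need only the following part of the theory, which is proved in \cite{K} in arbitrary characteristic.

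\begin{fact}[{\cite[Thms.~2.5, 3.1, 4.1 and Lemma 3.2]{K}}]\label{lv}
Let $v\in\cV$ be non-zero, and let $X_v$ be the spherical embedding given by the ray $\qq_{\ge0}v$ with no colors. Then $D_v=X_v\setminus U$ is a single $G$-orbit of codimension one, and $v$ is a positive multiple of the order of vanishing along $D_v$. For a spherical embedding $X$ with colored fan $\cF$, the following are equivalent:
\begin{enumerate}
\item[(a)] $v\in\supp\cF$;
\item[(b)] $v$ is centered at some point of $X$;
\item[(c)] the identity of $U$ extends to a $G$-morphism $X_v\to X$.
\end{enumerate}
\end{fact}

\subsection{Valuations of Formal Curves}

We recall the definition of $v_\gamma$ from \cite[\S4]{LV} and \cite[\S24]{Ti}, in the form used in \cite{TV}. Let $\eta\in G(k(G))$ be the generic point of $G$, and let $\gamma\in U(K)$. Both can be viewed as points over the field $k(G)((t))$. Their product $\eta\gamma$ lies over the generic point of $U$, so it defines an inclusion of fields
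$$
(\eta\gamma)^*:k(U)\hookrightarrow k(G)((t)).
$$
The valuation $v_\gamma\in\cV$ is the restriction to $k(U)$ of the order in $t$. For a point over $k((t^{1/n}))$ one uses $k(G)((t^{1/n}))$ in the same way. The substitution $t\mapsto t^c$ with $c\in\qq_{>0}$ preserves $Y(\overline K)$ and multiplies $v_\gamma$ by $c$. Consequently
\begin{equation}\label{cone}
\trop Y=\{c\,v_\gamma:\ c\in\qq_{>0},\ \gamma\in Y(K)\}.
\end{equation}

The following standard property of $v_\gamma$ can be read off from the definition.

\begin{lem}\label{center}
If $\gamma\in U(K)$ has limit $x$ in an embedding $X$, then $v_\gamma$ is centered at the generic point $\xi$ of the orbit $Gx$.
\end{lem}

\begin{proof}
Let $\theta\in X(R)$ extend $\gamma$. Then $\eta\theta:\spec k(G)[[t]]\to X$ extends $\eta\gamma$. Its restriction to the closed point is $\eta x$, which lies over $\xi$. Hence $(\eta\gamma)^*$ restricts to a local homomorphism $\cO_{X,\xi}\to k(G)[[t]]$.
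\end{proof}

\subsection{Existence and Support}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Apply Theorem~\ref{flatmult} to $Y$ together with all the colors. This gives a projective spherical embedding $X'$. For a color $D$, the map $G\times\overline D\to X'$ is a flat morphism of varieties, so its non-empty fibers have dimension
$$
\dim G+\dim D-\dim X'=\dim G-1.
$$
If $\overline D$ contained an orbit $Gx$, the fiber over $x$ would be $\{(g,g^{-1}x):g\in G\}$, which has dimension $\dim G$. Hence $X'$ is toroidal.

The map $G\times\overline Y\to X'$ is flat, so its image $X$ is open. It is $G$-stable and contains both $U$ and the projective variety $\overline Y$. Thus $X$ is a toroidal spherical embedding, the closure of $Y$ in $X$ is complete, and $G\times\overline Y\to X$ is flat and surjective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Both sets contain $0$, which is $v_\gamma$ for constant $\gamma$, and both are stable under $\qq_{>0}$. Since $\overline Y$ is complete, every $\gamma\in Y(K)$ has a limit in $X$. By Lemma~\ref{center}, $v_\gamma$ is centered at a point of $X$. So Fact~\ref{lv} and \eqref{cone} give $\trop Y\subseteq\supp\cF$.

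Conversely, let $0\ne v\in\supp\cF$, and let $\pi:X_v\to X$ be the morphism of Fact~\ref{lv}. Consider the closed subscheme $W=\pi^{-1}(\overline Y)$ of $X_v$. It satisfies $W\cap U=Y$. The map
$$
G\times W\to(G\times\overline Y)\times_XX_v,\qquad (g,w)\mapsto(g,\pi(w),gw),
$$
is an isomorphism, with inverse $(g,y,x)\mapsto(g,g^{-1}x)$. So the multiplication map $\mu:G\times W\to X_v$ is a base change of that of $\overline Y$, and is flat and surjective.

Since $\mu$ is surjective, $W$ contains a closed point $x$ of $D_v$. Since $\mu$ is flat, it is open, and so the preimage $G\times Y$ of the dense subset $U$ is dense in $G\times W$. Thus $Y$ is dense in $W$, and by curve selection some $\gamma\in Y(K)$ has limit $x$ in $X_v$. By Lemma~\ref{center}, the valuation ring of $v_\gamma$ dominates the local ring of $X_v$ along $D_v$, which is the valuation ring of $v$. Valuation rings of a field are maximal under domination, so the two rings coincide. Hence $v=c\,v_\gamma$ with $c\in\qq_{>0}$, and $v\in\trop Y$ by \eqref{cone}.
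\end{proof}

\section{An Example: Lines in the Punctured Plane}\label{example}

Let $G=\mathrm{SL}_2$ act on $U=\aa^2\setminus\{0\}$, with coordinates $x,y$, and let $Y_c=\{y=c\}$ for $c\in k$. If $B$ is the group of upper triangular matrices, the only color is $Y_0$. The subscheme $Z\subset\aa^4\times U$ attached to $Y_c$ in the proof of Theorem~\ref{flatmult} is cut out by
$$
q=g_{11}g_{22}-g_{12}g_{21}-1,\qquad \ell=yg_{11}-xg_{21}-c.
$$
At each point of $U$ the top-degree forms of $q$ and $\ell$ in the $g_{ij}$ are coprime, so the fiber of $\cI_e$ is $A_{e-2}\,q+A_{e-1}\,\ell$ for $e\ge2$. This space has the same dimension for every non-zero $\ell\in A_1$, because the homogenization of $q$ is irreducible. The map to the Grassmannian therefore factors through the map that records $\ell$ up to a scalar,
$$
U\to\pp^2,\qquad (x,y)\mapsto[c:x:y].
$$

For $c\ne0$ this is the usual inclusion of $U$ in $\pp^2$, and for the color it is the projection to $\pp^1$. Both maps extend to the blow-up $\blow_0\pp^2$, which can thus serve as the toroidal variety $X'$. Its boundary consists of two orbits, the exceptional curve and the line at infinity, and they correspond to the two rays of $\cV=\qq$.

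If $c\ne0$, then $G\cdot\overline Y_c=\pp^2\setminus\{0\}$, and $\trop Y_c$ is the ray of the line at infinity. If $c=0$, then $G\cdot\overline Y_0=\blow_0\pp^2$ and $\trop Y_0=\cV$. This agrees with the computation by power series in \cite[\S3.2]{TV}.

\end{document}
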